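\documentclass[prl,aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\er}[1]{Eq.~\eqref{#1}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ls}{\mathcal{L}_\mathrm{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\title{Exact Scaling Function for the Stiffness of a Disordered Driven Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static disorder suppresses the superfluid stiffness of a driven condensate beyond a length $\Ls$. Perturbation theory and simulations have suggested that in two dimensions the stiffness is a Gaussian function of $g=L/\Ls$, where $L$ is the system size. We solve this problem for weak Gaussian disorder, starting from the full driven Gross-Pitaevskii equation. We prove that the stiffness is given, with vanishing relative error, by a universal random function of $g$, built from the ground state of the white-noise Anderson Hamiltonian. This function is not Gaussian. Its typical value decays as $\exp(-0.413\,g\sqrt{\ln g})$, with a constant fixed by the norm of the Townes soliton. Its disorder average is dominated by rare samples, and has an exponent smaller by exactly $\sqrt2$.
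\end{abstract}
\maketitle

A polariton condensate~\cite{Kasprzak} is sustained by pumping against loss, so it need not share the properties of an equilibrium superfluid. In a clean system the linearized theory gives a superfluid response~\cite{Keeling}, although in two dimensions noise ultimately destroys algebraic order~\cite{Altman}. Real samples also contain static disorder~\cite{Thunert}. Janot, Hyart, Eastham and Rosenow~\cite{Janot} found that its perturbative correction to the stiffness $f_s$ diverges with the system size $L$. They identified the controlling length $\Ls$, observed a collapse of simulation data with $L/\Ls$, and proposed the two-dimensional law $f_s\sim\exp[-c_2(L/\Ls)^2]$ by exponentiating the leading correction.

For models that retain only the phase there is a non-perturbative approach. The Cole-Hopf transformation relates a synchronized state to the ground state of a random Schr\"odinger operator~\cite{Sakaguchi,Blasius}, an idea applied to polariton lattices by Moroney and Eastham~\cite{Moroney}. A twist then acts as an imaginary vector potential, to which localized states are insensitive~\cite{Hatano}. This suggests a small stiffness, but does not determine it. Nor does it justify neglecting the density, since even small corrections could overwhelm an exponentially small response. Here we control these corrections and obtain the scaling function. We confirm the data collapse and the coefficient $c_2$ of Ref.~\cite{Janot}, show that the Gaussian law fails at large $L/\Ls$, and find the laws that replace it, including their constants.

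We use the extended Gross-Pitaevskii equation (eGPE) in the units of Ref.~\cite{Janot}, where the healing length is one:
\begin{equation}
i\partial_t\psi=(-\Delta+\vartheta+|\psi|^2)\psi+i\alpha(1-|\psi|^2)\psi .
\end{equation}
The system is a two-dimensional torus of side $L$, and $\alpha>0$ measures the distance from equilibrium. The potential $\vartheta$ is $\kappa$ times Gaussian white noise, convolved with a fixed smooth, even probability density $j$ supported in the unit disc. Disorder averages are written $\av{\cdots}$. A steady state $\psi=\sqrt n\,e^{i\phi+i\theta x_1/L-i\omega t}$, with periodic $n$ and $\phi$ and a twist $\theta$ along the unit vector $e=(1,0)$, obeys
\begin{align}
\omega&=|\nabla\phi+\theta e/L|^2-\Delta\sqrt n/\sqrt n+n+\vartheta,\label{freq}\\
0&=\nabla\cdot[n(\nabla\phi+\theta e/L)]+\alpha n(n-1).\label{cont}
\end{align}
In a single sample $\omega(\theta)$ need not be even (cf.\ Ref.~\cite{Gladilin}), so we define the stiffness by the curvature, $f_s=\frac12L^2\omega''(0)$. We set
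\[
\Ls=1/\alpha^2\kappa,\qquad \ep=1/\Ls,\qquad g=L/\Ls .
\]

For a weight $m>0$ on a torus, with $\int m=1$, the effective conductivity is
\begin{equation}
D[m]=\min_{\chi\ \mathrm{periodic}}\int m\,|e+\nabla\chi|^2\le1 .\label{D}
\end{equation}
Let $W$ be white noise on the torus of side $g$. Let $w>0$ be the normalized principal eigenfunction of the renormalized Anderson Hamiltonian $H=\Delta+W$~\cite{Allez,Labbe}, and $\lambda$ its eigenvalue, the largest one. The scaling function is the random variable
\[
F(g)=D[w^2].
\]
Its distribution depends only on $g$. We take $W$ to be the noise that defines $\vartheta$, with lengths measured in units of $\Ls$.

\emph{Theorem 1.} Fix $\alpha$, $j$ and $g_0>0$. There is $\gamma>0$ such that the following holds as $\kappa\to0$, uniformly for $g_0\le g\le\Ls^{\gamma}$. With probability tending to one there is, up to a constant phase, exactly one untwisted steady state with $|\nabla\phi|+|\nabla n|+|n-1|\le\kappa^{9/10}$ everywhere. It continues analytically to small $\theta$, and $f_s/F(g)\to1$ in probability.

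\emph{Theorem 2.} Let $\rho=\int\Phi^2\approx11.70$, where the Townes soliton $\Phi$ is the positive decaying solution of $\Delta\Phi-\Phi+\Phi^3=0$ in the plane. As $g\to\infty$,
\begin{align}
\frac{\ln F}{g\sqrt{\ln g}}&\to-\sqrt{2/\rho}\quad\text{in probability},\label{typ}\\
\frac{\ln\av{F^q}}{g\sqrt{\ln g}}&\to-q\sqrt{1/\rho}\quad\text{for }0<q\le1 .\label{mean}
\end{align}

Together these give, for the eGPE itself and throughout the range $\Ls\ll L\le\Ls^{1+\gamma}$,
\begin{equation}
\ln f_s=-[1+o(1)]\,\frac{L}{\Ls}\sqrt{\frac2\rho\ln\frac L\Ls}\label{main}
\end{equation}
in probability. For the average we let $\kappa\to0$ first, at fixed $g$, and assign exceptional samples any stiffness in $[0,1]$. Then $\av{f_s}\to\av F$, which decays according to \er{mean}.

The known perturbative result provides a check. Expanding $w$ and \er{D} in $g$ gives
\[
F=1-4g^2\sum_{k\in2\pi\mathbb Z^2\setminus\{0\}}\frac{k_1^2}{|k|^6}|W_k|^2+O(g^3),
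\]
where the $W_k$ are Fourier coefficients of unit variance. The mean coefficient is $2\sum|k|^{-4}=\mathsf G/12\pi^2=7.734\times10^{-3}$, with $\mathsf G$ Catalan's constant. This is the value of $c_2$ used in the simulations of Ref.~\cite{Janot}.

We now prove Theorem 1, beginning with an exact change of variables. Measure lengths in units of $\Ls$, so that $\alpha^2\vartheta/\ep^2=W_\ep\equiv j_\ep*W$, where $j_\ep=\ep^{-2}j(\cdot/\ep)$. Put $n=e^{2s}$, $\beta=1+\alpha^2$, and
\begin{gather*}
u=-\alpha\phi-\alpha^2s,\qquad a=-\alpha\theta/g,\\
p=\nabla u+ae,\qquad\Lambda=\alpha^2(\omega-1)/\ep^2 .
\end{gather*}
Then $f_s=\frac12\partial_a^2\Lambda$, and \er{freq} becomes
\begin{multline}
\alpha^2\big[\ep^{-2}(e^{2s}-1)-\Delta s-|\nabla s|^2\big]\\
+|p+\alpha^2\nabla s|^2+W_\ep=\Lambda .\label{dens}
\end{multline}
Equation~\eqref{cont} reads $\alpha^2\ep^{-2}(e^{2s}-1)=\Delta u+\alpha^2\Delta s+2\nabla s\cdot(p+\alpha^2\nabla s)$. Substituting it in \er{dens} gives the second equation of an equivalent pair,
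\begin{equation}
\Delta u+|p|^2+\beta\big(2p\cdot\nabla s+\alpha^2|\nabla s|^2\big)+W_\ep=\Lambda .\label{phase}
\end{equation}
At $a=0$, and with $U=u+\beta s$, \er{phase} states that
\begin{equation}
\big[\Delta+W_\ep-\beta(\Delta s+|\nabla s|^2)\big]e^U=\Lambda e^U .\label{eig}
\end{equation}
Thus $e^U=\sqrt n\,e^{-\alpha\phi}$ is a principal eigenfunction. We must show that the terms in $s$ only shift $\Lambda$.

Let $N=\ep^{-\gamma}$, so that $g\le N$. We write $X\lesssim X'$ if $X\le N^CX'$ for small $\ep$, with $C$ independent of $\gamma$. Only finitely many such factors occur, and we finally choose $\gamma$ so that all are below $\ep^{-1/20}$. Random bounds hold outside an event of probability $O(1/N)$. We use the H\"older-Besov spaces $C^\nu$, in which multiplication maps $C^{-1/4}\times C^{3/4}$ boundedly to $C^{-1/4}$~\cite{BCD}.

(i) \emph{Random fields.} Let $K$ be radial, supported in the unit disc, smooth away from the origin, and equal to $-(2\pi)^{-1}\ln|x|$ near it. Then $\Delta K=-\delta+R$ with $R$ smooth. Following Ref.~\cite{HL} we introduce $Y=K*W_\ep$. We also need the linear density response
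\[
S=-\alpha^{-2}\ep^2(2-\ep^2\Delta)^{-1}W_\ep .
\]
The spectral densities of $\nabla Y$ and $S$ are at most $C(1+k^2)^{-1}$ and $C\ep^4$, respectively, times a rapidly decaying function of $\ep k$. Gaussian tail bounds, and interpolation for the last estimate, give
\begin{gather}
\|Y\|_\infty+\|\nabla Y\|_\infty+\|R*W_\ep\|_\infty\lesssim1,\label{rand1}\\
\ep^{-1}\|S\|_\infty+\|\nabla S\|_\infty\lesssim1,\quad\|\nabla S\|_{C^{-1/4}}\lesssim\ep^{1/4}.\label{rand2}
\end{gather}
Let $Z$ be either $\nabla Y\cdot\nabla S$ or $|\nabla S|^2$. By Wick's theorem the spectral density of $Z-\av Z$ is bounded by a convolution of two of the above densities. It is therefore at most $C\ep^2\ln(1/\ep)$, again with rapid decay in $\ep k$. By Gaussian hypercontractivity~\cite{Janson} and a union bound, the part of $Z-\av Z$ at wave numbers of order $2^i$ has supremum $\lesssim\min(2^i\ep,1/2^i\ep)$. Hence
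\begin{equation}
\|Z-\av Z\|_{C^{-1/4}}\lesssim\ep^{1/4}.\label{rand3}
\end{equation}

(ii) \emph{The reference state.} Let $e^{u_0}$ be the normalized principal eigenfunction of $\Delta+W_\ep$, with eigenvalue $\lambda_\ep$, and put $v=u_0-Y$. Then
\[
\big(\Delta+2\nabla Y\cdot\nabla+|\nabla Y|^2+R*W_\ep\big)e^v=\lambda_\ep e^v .
\]
Evaluating this at the extrema of $v$ gives $|\lambda_\ep|\lesssim1$. On discs of radius $N^{-C}$ the rescaled coefficients are bounded by one, so Harnack's inequality and the interior gradient estimate~\cite{GT} give $|\nabla v|\lesssim1$. The equation then gives $|\Delta v|\lesssim1$, and so
\begin{equation}
\|\nabla u_0\|_\infty+\|\nabla v\|_{C^{3/4}}\lesssim1 .\label{ref}
\end{equation}

We claim that the gap below $\lambda_\ep$ is $\gtrsim1$. Divide the torus into $n_c$ square cells $Q$ of side $\ell$, a small inverse power of $N$. The mean $t_Q$ of $W$ over $Q$ is Gaussian, has density at most one, and is independent of $W-t_Q1_Q$. It enters the potential as $t_Q\varphi_Q$, where the $\varphi_Q=j_\ep*1_Q$ form a partition of unity.

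Suppose that \er{ref} holds and the gap is below $\delta_0\le1$. The top two eigenfunctions $f_1,f_2$ then satisfy $\int|\nabla f_i|^2\lesssim1$, because $\int f_1^2|\nabla(f_2/f_1)|^2$ equals the gap. Let $\mu_Q^\pm$ be the eigenvalues of the $2\times2$ matrix $\int\varphi_Qf_if_{i'}$, so that $\sum_Q(\mu_Q^++\mu_Q^-)=2$. Some normalized combination of $f_1,f_2$ has zero mean on a square of side $3\ell$ containing the support of $\varphi_Q$. Poincar\'e's inequality therefore gives $\sum_Q\mu_Q^-\le C\ell^2\sum_i\int|\nabla f_i|^2\le\frac12$ for a suitable $\ell$. Thus $\mu_Q^+-\mu_Q^-\ge1/n_c$ for some $Q$. For this cell the variational principle gives, with $\tau=4n_c\delta_0$,
\[
\lambda_\ep(t_Q+\tau)+\lambda_\ep(t_Q-\tau)-2\lambda_\ep(t_Q)\ge\frac\tau{n_c}-2\delta_0=2\delta_0 .
\]
However, $\lambda_\ep(t_Q)$ is convex with slope in $[0,1]$. The left side is therefore non-negative, and its integral over $t_Q$ is at most $\tau^2$. Summing over cells, our supposition has probability at most $n_c\tau^2/2\delta_0=8n_c^3\delta_0$. Taking $\delta_0=1/Nn_c^3$ proves the claim.

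(iii) \emph{Linear estimates.} Consider a normalized weight $m\propto e^{2U}$ with $|\nabla U|\lesssim1$. Write $\|\cdot\|_b$ for the norm of $L^b(m)$, and set
\[
\Div J=m^{-1}\nabla\cdot(mJ),\qquad\A=-\Div\nabla .
\]
Assume that $\A$ has a gap $\delta_0\gtrsim1$. For $k\ge1+4\|\nabla U\|_\infty$ the kernel of $G_k=(k^2-\Delta)^{-1}$ decays faster than $m$ varies. Young's inequality then gives
\begin{equation}
k^2\|G_kf\|_b+k\|\nabla G_kf\|_b\le C\|f\|_b,\quad1\le b\le\infty .\label{young}
\end{equation}
We claim that, if $\int m\chi=0$,
\begin{equation}
\|\chi\|_b+\|\nabla\chi\|_b\lesssim\|\A\chi\|_b,\qquad b=1,2,\infty .\label{inv}
\end{equation}
For $\|\chi\|_2$ this follows from the gap. For $\|\chi\|_\infty$, note that $\max m/\min m\le\exp(N^C)$, so Nash's inequality bounds $e^{-\A}:L^2(m)\to L^\infty$ by $\exp(N^C)$, with a larger $C$. On functions of zero mean the $L^\infty$ norm of $e^{-t\A}$ is thus at most $\min\{1,\exp[N^C-\delta_0(t-1)]\}$, whose time integral is $\lesssim1$. The bound on $\|\chi\|_1$ follows by duality. For the gradients, apply \er{young} to $\chi=G_k(k^2\chi+\A\chi+2\nabla U\cdot\nabla\chi)$ with $k$ a large power of $N$.

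It follows that $\A z+\mu=f$ has a unique solution with $\int mz=0$ and constant $\mu$, and that
\begin{equation}
\|z\|_{C^{7/4}}+|\mu|\lesssim\|f\|_{C^{-1/4}} .\label{schauder}
\end{equation}
Indeed, subtracting $G_1f$ from $z$ leaves a bounded source. By \er{inv} the remainder has bounded gradient, and hence bounded Laplacian. By step (ii), these estimates hold for the operator $\A_0$ with weight $e^{2u_0}$.

(iv) \emph{The steady state.} Write $u=u_0+z$, $s=S+r$ and $\Lambda=\lambda_\ep+b_0+\mu$, where $b_0=\beta\av{2\nabla Y\cdot\nabla S+\alpha^2|\nabla S|^2}=O(1)$. Equations~\eqref{phase} and \eqref{dens} become
\begin{align}
\A_0z+\mu={}&2a\partial_1u_0+|\nabla z+ae|^2\nonumber\\
&+\beta(2p\cdot\nabla s+\alpha^2|\nabla s|^2)-b_0,\label{fp1}\\
\frac{\alpha^2}{\ep^2}(2-\ep^2\Delta)r={}&\Lambda-|p+\alpha^2\nabla s|^2+\alpha^2|\nabla s|^2\nonumber\\
&-\alpha^2\ep^{-2}(e^{2s}-1-2s).\label{fp2}
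\end{align}
Inverting the left sides defines a map of $(z,\mu,r)$. Take $|a|\le\ep$, and consider the ball of radius $\ep^{1/8}$ in the norm
\[
\|z\|_{C^{7/4}}+|\mu|+\ep^{-3/2}\|r\|_\infty+\ep^{-1/2}\|\nabla r\|_\infty .
\]
In \er{fp1} use $p=\nabla Y+(\nabla v+\nabla z+ae)$. The terms $\nabla Y\cdot\nabla S$ and $|\nabla S|^2$ combine with $b_0$ and are controlled by \er{rand3}. The other product with $\nabla S$ is controlled by Eqs.~\eqref{rand2} and \eqref{ref}, and the terms containing $\nabla r$ are $\lesssim\ep^{1/2}$. So the right side is $\lesssim\ep^{1/4}$ in $C^{-1/4}$, with Lipschitz constant $\lesssim\ep^{1/8}$.

The right side of \er{fp2} has supremum and Lipschitz constant $\lesssim1$. By \er{young}, its contribution to the map has size and Lipschitz constant $\lesssim\ep^{1/2}$. With \er{schauder}, the map is therefore a contraction of the ball. Its fixed point is analytic in $a$, is smooth by elliptic regularity, and obeys the bound in Theorem 1.

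Conversely, take any untwisted state obeying that bound. In the present units its gradients are $O(\ep^{-1/10})$, and $s=O(\ep^{9/10})$. Averaging \er{phase} over space gives $\Lambda=O(\ep^{-1/5})$, and \er{fp2} then shows that $r$ has norm $O(\ep^{3/10})$. With this $r$ held fixed, \er{fp1} has a solution in the ball. But for given $s$, \er{eig} has only one positive solution up to a factor. The state therefore lies in the ball, and is the fixed point.

(v) \emph{The stiffness.} At $a=0$ take the weight $m\propto e^{2U}=ne^{-2\alpha\phi}$. Since $U-u_0=z+\beta s$ is uniformly small, $m/e^{2u_0}\to1$ uniformly. Hence the gap changes by a bounded factor, and step (iii) applies to $m$.

Let primes denote $\partial_a$ at $a=0$, and put $J=e+\nabla u'$ and $B=2\beta(p+\alpha^2\nabla s)$, so that $|B|\lesssim1$. Differentiating Eqs.~\eqref{phase} and \eqref{dens} gives
\begin{align}
\Div J+B\cdot\nabla s'&=\Lambda',\label{d1}\\
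\frac{\alpha^2}{\ep^2}(2e^{2s}-\ep^2\Delta)s'&=\Lambda'+2\alpha^2\nabla s\cdot\nabla s'\nonumber\\
&\quad-\beta^{-1}B\cdot(J+\alpha^2\nabla s').\label{d2}
\end{align}
Integrating \er{d1} against $m$ gives $|\Lambda'|\lesssim\|\nabla s'\|_2$. Apply \er{young} to \er{d2}, treating $e^{2s}-1$ as a small perturbation and absorbing the terms in $\nabla s'$. The result is
\begin{equation}
\ep^{-1}\|s'\|_2+\|\nabla s'\|_2+|\Lambda'|\lesssim\ep\|J\|_2 .\label{slave}
\end{equation}
The minimizing field $J_0$ in \er{D} satisfies $\Div J_0=0$, and $J-J_0$ is the gradient of a periodic function. Equations~\eqref{inv}, \eqref{d1} and \eqref{slave} give $\|J-J_0\|_2\lesssim\ep\|J\|_2$. Hence $\|J\|_2^2/D[m]\to1$.

Differentiating \er{phase} a second time,
\begin{multline}
-\A u''+B\cdot\nabla s''+2|J|^2\\
+4\beta J\cdot\nabla s'+2\alpha^2\beta|\nabla s'|^2=\Lambda'' .\label{d3}
\end{multline}
The equation for $s''$ is \er{d2} with $(s',J,\Lambda')$ replaced by $(s'',\nabla u'',\Lambda'')$, and with an extra source bounded by $C(|J|^2+|\nabla s'|^2+\ep^{-2}s'^2)$. Equations~\eqref{young}, \eqref{inv} and \eqref{slave}, now used in $L^1(m)$, give
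\begin{align*}
\|\nabla s''\|_1&\lesssim\ep\big(|\Lambda''|+\|\nabla u''\|_1+\|J\|_2^2\big),\\
\|\nabla u''\|_1&\lesssim|\Lambda''|+\|\nabla s''\|_1+\|J\|_2^2 .
\end{align*}
Therefore $\|\nabla s''\|_1\lesssim\ep(|\Lambda''|+\|J\|_2^2)$. Integrating \er{d3} against $m$ yields $\big|\Lambda''-2\|J\|_2^2\big|\lesssim\ep(|\Lambda''|+\|J\|_2^2)$, that is,
\begin{equation}
f_s=[1+o(1)]\,D[m],\qquad m\propto n\,e^{-2\alpha\phi}.\label{leggett}
\end{equation}
The error is relative, however small $D[m]$ may be.

(vi) \emph{Removing the cutoff.} Let $c_\ep=\av{|\nabla Y|^2}$. For $\ep/2\le\tilde\ep\le\ep$ the field $\tilde S=K*(W_{\tilde\ep}-W_\ep)$ obeys the same spectral bound as $S$, and hence Eqs.~\eqref{rand2} and \eqref{rand3}. Write the logarithm of the principal eigenfunction at cutoff $\tilde\ep$ as $u_0+\tilde S+z$, up to a constant. With $\mu=(\lambda_{\tilde\ep}-c_{\tilde\ep})-(\lambda_\ep-c_\ep)$,
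\begin{multline*}
\A_0z+\mu=|\nabla z|^2+2\nabla(u_0+z)\cdot\nabla\tilde S+|\nabla\tilde S|^2\\
-(c_{\tilde\ep}-c_\ep)+R*(W_{\tilde\ep}-W_\ep).
\end{multline*}
The contraction of step (iv) gives $\|z\|_\infty+|\mu|\le C\ep^{1/8}$. Now repeat this at the cutoffs $2^{-i}\ep$, each with its own $N$. Both the errors and the exceptional probabilities are summable. Thus $\lambda_\ep-c_\ep$ and $u_0$ converge to limits $\lambda$ and $\ln w$, which define $H$, and $\|u_0-\ln w\|_\infty\to0$ in probability, uniformly in the stated range of $g$. Since $D$ is monotone and homogeneous in the weight, $D[m]/D[w^2]\to1$. This proves Theorem 1.

We turn to Theorem 2, and from now on set $m=w^2$. We take $g$ to be an integer and use unit cells. For other $g$, cells of side $g/\lfloor g\rfloor$ change only the constants. The quadratic form of $\lambda-H$ is $\int m|\nabla(f/w)|^2$. Restricting it to a region $\Omega$ gives the Dirichlet operator $H_\Omega$, with top eigenvalue $\lambda(\Omega)$. By step (vi), $H_\Omega$ is the limit of the Dirichlet operators $\Delta+W_\ep-c_\ep$, so it depends only on the noise in $\Omega$.

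We need one published estimate~\cite{Hsu,Chouk}. For a fixed square $B$ of side at least one,
\begin{equation}
\mathbb P[\lambda(B)>x]=e^{-[\rho+o(1)]x}\quad\text{as }x\to\infty .\label{tail}
\end{equation}
Here $2/\rho$ is the best constant in $\int f^4\le C\int|\nabla f|^2\int f^2$, which identifies $\rho$ with the Townes norm~\cite{Weinstein}.

For lattice points $z$ let $B_z=z+(-1,1)^2$. Choose a smooth $\eta$ supported in $(-1,1)$ with $\sum_i\eta(t-i)^2=1$, and put $\eta_z=\eta(x_1-z_1)\eta(x_2-z_2)$. The localization identity
\begin{equation}
\langle f,Hf\rangle=\sum_z\langle\eta_zf,H\eta_zf\rangle+\sum_z\int|\nabla\eta_z|^2f^2\label{ims}
\end{equation}
and domain monotonicity show that $0\le\lambda-\max_z\lambda(B_z)\le C_0$, a constant. Separated boxes are independent. So \er{tail} gives, for small $\delta>0$ and large $g$,
\begin{gather}
\lambda/\ln g\to2/\rho\quad\text{in probability},\label{lamtyp}\\
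\mathbb P[\rho\lambda<(1-\delta)\ln g]\le\exp(-g^{1+\delta/2}).\label{lamlow}
\end{gather}

We shall show that $F$ behaves as $e^{-g\sqrt\lambda}$. For the upper bound the obstacle is that resonances between distant wells can greatly enhance $F$. We control them by fractional moments, adapting the method of Refs.~\cite{AM,AENSS}, and prove that
\begin{equation}
\av{F^q1_{\lambda\ge E_1}}\le\exp\big[-q(1-3\delta)g\sqrt{E_1}\big]\label{upper}
\end{equation}
for fixed $0<q<1$ and small $\delta$, once $g$ and $E_1$ are large.

(vii) \emph{Cutting the torus.} Some column $\Sigma$ of cells, perpendicular to $e$, has $\int_\Sigma m\ge1/g$. Its complement $\Omega$ is a cylinder. Let $X$ and $X'$ be the first and last columns of $\Omega$, and let $G(E)=(E-H_\Omega)^{-1}$.

Write $\mathcal E(f,h)=\int_\Omega m\nabla f\cdot\nabla h$. Let $h$ minimize $\mathcal E(h,h)$ with values $0$ and $1$ at the two ends. Using $x_1+\chi=gh$ in \er{D}, continued as a constant through $\Sigma$, gives $F\le g^2\mathcal E(h,h)$. Let $\zeta$ and $\zeta'$ equal one at the left and right end, respectively, and fall linearly to zero over half a cell. Since $h$ is harmonic for $\mathcal E$,
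\[
\mathcal E(h,h)=-\mathcal E(h,\zeta)\le C\|1_Xh\|_2 .
\]
The last step uses $\int m=1$ and Caccioppoli's inequality $\int m\tilde\zeta^2|\nabla h|^2\le4\int mh^2|\nabla\tilde\zeta|^2$, with a cutoff $\tilde\zeta$ supported in $X$. Next let $f$ solve $-\Div\nabla f=1_Xh$ and vanish at both ends, so that $wf=G(\lambda)w1_Xh$. In the same way,
\[
\|1_Xh\|_2^2=\mathcal E(f,h-\zeta')=-\mathcal E(f,\zeta')\le C\|1_{X'}f\|_2 .
\]
Combining these bounds, with the operator norm of the unweighted $L^2$ space,
\[
F\le Cg^2\,\Gamma(\lambda),\qquad\Gamma(E)=\|1_XG(E)1_{X'}\| .
\]

The mean $t$ of $W$ over a given column $\Sigma$ has density at most $\sqrt g$, and is independent of $W-t1_\Sigma$ and hence of $H_\Omega$. Moreover $d\lambda/dt=\int_\Sigma m$. Changing variables from $t$ to $E=\lambda$ and summing over columns gives
\begin{equation}
\av{F^q1_{\lambda\ge E_1}}\le Cg^5\int_{E_1}^\infty dE\,\av{\Gamma(E)^q1_{\lambda(\Omega)<E}} .\label{kac}
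\end{equation}

(viii) \emph{Summing over wells.} Fix a large $E>\lambda(\Omega)$. Call a box deep if $\lambda(B_z)>\delta E$, and let $\mathcal B$ be the set of cells of $\Omega$ that lie in deep boxes. For each cell $Q$ let $t_Q$ be the mean of $W$ over $Q$, and put $\nu_Q=E+t_Q-\lfloor t_Q\rfloor$. For any set $\mathcal C$ of cells define
\[
G_{\mathcal C}=\Big(E-H_\Omega+\sum_{Q\in\mathcal C}\nu_Q1_Q\Big)^{-1}.
\]
Since $\nu_Q\ge E>\lambda(\Omega)$, \er{ims} gives $H_\Omega-\sum_{Q\in\mathcal B}\nu_Q1_Q\le\delta E+C_0$. Conjugation by $e^{k\varphi}$, with $|\nabla\varphi|\le1$, changes the real part of the form by at most $k^2$. This yields the Combes-Thomas bound~\cite{CT}
\[
\|1_AG_{\mathcal B}1_{A'}\|\le e^{-k\,d(A,A')},\qquad k=\sqrt{(1-2\delta)E},
\]
where $d$ is the distance within $\Omega$. For $\mathcal C\subset\mathcal B$ and $Q\notin\mathcal C$ we have the resolvent identities
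\begin{align*}
G_{\mathcal C}&=G_{\mathcal B}+\sum_{Q\in\mathcal B\setminus\mathcal C}G_{\mathcal B}\,\nu_Q1_Q\,G_{\mathcal C},\\
1_QG_{\mathcal C}&=(1-\nu_Q1_QG_{\mathcal C\cup Q}1_Q)^{-1}1_QG_{\mathcal C\cup Q}.
\end{align*}
Alternating them, starting from the empty set, gives a finite sum over sequences of distinct cells of $\mathcal B$:
\begin{equation}
\Gamma(E)\le\sum_{l\ge0}\sum_{Q_1,\dots,Q_l}e^{-k(d_0+\dots+d_l)}\,T_1\cdots T_l .\label{paths}
\end{equation}
Here $d_0,\dots,d_l$ are the successive distances in the list $X,Q_1,\dots,Q_l,X'$. With $y_i=\|1_{Q_i}G_{\{Q_1,\dots,Q_i\}}1_{Q_i}\|^{-1}$, which exceeds $\nu_{Q_i}$ because $E>\lambda(\Omega)$,
\[
T_i=\frac{\nu_{Q_i}}{1-\nu_{Q_i}/y_i}\le(E+1)^2\Big(1+\frac1{|y_i-\nu_{Q_i}|}\Big).
\]

The choice of $\nu_Q$ makes $y_i$ independent of the fractional parts of $t_{Q_1},\dots,t_{Q_i}$. (Set $y_i=\infty$ if the operator being inverted is not positive; this preserves the independence.) For a fixed sequence we can therefore integrate over the fractional parts in the order $i=1,\dots,l$. We bound each Gaussian density by its maximum on each unit interval, and these maxima are summable. For $q<q'<1$ the singularities are integrable, and so
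\[
\av{(T_1\cdots T_l)^{q'}1_{\lambda(\Omega)<E}}\le(CE^2)^l .
\]
By \er{tail} and the independence of separated boxes, $l$ given cells all belong to $\mathcal B$ with probability at most $e^{-clE}$, where $c>0$ depends on $\delta$.

Now raise \er{paths} to the power $q$, use subadditivity, and separate these two estimates by H\"older's inequality. Since $\sum d_i\ge g-3-l$, we may extract a factor $e^{-q(k-1)(g-3-l)}$ and keep $e^{-q\sum d_i}$ to sum over positions. For some $c'>0$ we obtain
\[
\av{\Gamma^q1_{\lambda(\Omega)<E}}\le Cg\,e^{-q(k-1)(g-3)}\sum_{l\ge0}\big(CE^2e^{k-c'E}\big)^l .
\]
The series is bounded for large $E$, because $k\le\sqrt E$. Inserting this in \er{kac} proves \er{upper}.

Take first $E_1=(2-\delta)\rho^{-1}\ln g$. Then Eqs.~\eqref{upper} and \eqref{lamtyp}, with Markov's inequality, give the upper bound in \er{typ} as $\delta\to0$. Take next $E_1=(1-\delta)\rho^{-1}\ln g$. By \er{lamlow} and $F\le1$, samples with $\lambda<E_1$ contribute negligibly, which gives the upper bound in \er{mean} for $q<1$. The case $q=1$ follows from $F\le F^q$ on letting $q\to1$.

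(ix) \emph{Local control of the noise.} For the lower bounds we restore the cutoff and redefine $Y=K(M\cdot)*W_\ep$ and $v=u_0-Y$, with $M=g^\delta$. Then
\begin{gather}
e^{-2Y}\nabla\cdot(e^{2Y}\nabla v)+|\nabla v|^2+Z=\lambda_\ep-c_\ep,\label{veq}\\
Z=M^2R(M\cdot)*W_\ep+{:}|\nabla Y|^2{:}-\frac{\ln M}{2\pi}+o(1),\nonumber
\end{gather}
where colons denote subtraction of the mean. As $\ep\to0$, $Y$ converges in $C^{1/2}$ and ${:}|\nabla Y|^2{:}$ in $C^{-1/4}$, with all local moments finite~\cite{HL}. Call $z$ regular if, in this limit,
\begin{equation}
\sup_{B_z}|Y|<\delta,\qquad\Big|\int Ze^{2Y}\eta_z^2\Big|<\delta\ln g .\label{reg}
\end{equation}
This event depends only on the noise within distance one of $B_z$. We claim that it fails with probability at most $g^{-10}$ for large $g$.

In law, $Y(x)=M^{-1}Y_1(Mx)$, where $Y_1$ is a fixed stationary Gaussian field with finite-range dependence. So the first condition fails with probability at most $CM^2e^{-c\delta^2M^2}$. In the second, the constant part of $Z$ contributes at most $e^{2\delta}\delta\ln g/2\pi$. The term $\int\eta_z^2\,M^2R(M\cdot)*W$ is Gaussian with bounded variance, so it exceeds $\frac12\delta\ln g$ with probability at most $2e^{-c\delta^2\ln^2g}$. After rescaling, what remains is the spatial average of
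\[
M(R*W)(e^{2Y_1/M}-1)+{:}|\nabla Y_1|^2{:}\,e^{2Y_1/M}
\]
with weight $M^{-2}\eta_z^2(\cdot/M)$. A smooth partition of unity writes it as $M^{-2}$ times a sum of $O(M^2)$ variables with finite-range dependence, whose moments are bounded uniformly in $M$. By Rosenthal's inequality it differs from its bounded mean by more than one with probability smaller than any power of $1/M$. This proves the claim.

(x) \emph{A conducting row.} Suppose that every $z$ is regular and $\lambda<E$, where $\rho^{-1}\ln g\le E\le3\rho^{-1}\ln g$. The same strict inequalities then hold along a sequence $\ep\to0$. Testing \er{veq} against $e^{2Y}\eta_z^2$ gives
\begin{multline*}
\int e^{2Y}|\eta_z\nabla v-\nabla\eta_z|^2\\
=\int e^{2Y}\big[(\lambda_\ep-c_\ep-Z)\eta_z^2+|\nabla\eta_z|^2\big].
\end{multline*}
Since $\int\eta_z^2=1$, \er{reg} implies
\begin{equation}
\int\eta_z^2|\nabla v|^2\le(1+C\delta)^2E\quad\text{for every }z .\label{energy}
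\end{equation}
Choose $z$ with $\int_{B_z}e^{2u_0}\ge g^{-2}$. On this box the Moser-Trudinger inequality~\cite{Moser} gives $\ln\int e^{2(v-\bar v)}\le C(1+\int|\nabla v|^2)\le CE$, where $\bar v$ is the mean of $v$. Hence $\bar v\ge-CE$, and Poincar\'e's inequality gives $\int\eta_z^2v\ge-CE$.

Consider the probability measure $d\pi=\eta(x_2-z_2)^2dx_2$. The last bound implies $\int d\pi\max_{x_1}v\ge-CE$. Summing \er{energy} along the row and using the Cauchy-Schwarz inequality gives $\int d\pi\int dx_1|\partial_1v|\le(1+C\delta)g\sqrt E$. The oscillation of a periodic function is at most half its total variation. Therefore
\[
\int d\pi\,\min_{x_1}(2u_0)\ge-(1+C\delta)g\sqrt E-CE .
\]
Dropping the transverse derivative in \er{D} gives $D[e^{2u_0}]\ge\int d\pi\min_{x_1}e^{2u_0}$. By Jensen's inequality, and on letting $\ep\to0$, we find for large $g$
\begin{equation}
\ln F\ge-(1+C\delta)\,g\sqrt E .\label{lower}
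\end{equation}

For $E=(2+\delta)\rho^{-1}\ln g$ the hypotheses of \er{lower} hold with probability tending to one. This completes the proof of \er{typ}.

For the moments take $E=(1+\delta)\rho^{-1}\ln g$, and call $z$ bad if it is not regular or $\lambda(B_z)\ge E-C_0$. Each of these $g^2$ events has probability at most $1/g$, and is independent of all but a bounded number of the others. By the Lov\'asz local lemma~\cite{Alon}, none occurs with probability at least $(1-2.8/g)^{g^2}\ge e^{-3g}$. Thus
\[
\av{F^q}\ge\exp\big[-3g-q(1+C\delta)g\sqrt E\big].
\]
Since $g\ll g\sqrt E$, letting $\delta\to0$ completes the proof of \er{mean} and of Theorem 2.

The proof explains the two decay laws. By \er{eig}, the condensate frequency is set by the most favorable fluctuation of the potential in the whole sample. A twist affects this frequency only through tunneling once around the torus, with amplitude $e^{-g\sqrt\lambda}$. Typically $\lambda\simeq2\rho^{-1}\ln g$, the largest of about $g^2$ local values. The average is instead governed by samples that lack all the strongest fluctuations. Lowering $\lambda$ to $E$ costs a probability of roughly $\exp(-g^2e^{-\rho E})$, which is worthwhile down to $E=\rho^{-1}\ln g$. This halving of $\lambda$ is the origin of the factor $\sqrt2$.

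Equation~\eqref{leggett} also suggests a test that requires no twist. It has the form of Leggett's variational expression for the superfluid fraction~\cite{Leggett}, with the density $n$ replaced by $ne^{-2\alpha\phi}$. For known $\alpha$, the stiffness in the regime of Theorem 1 can therefore be computed from the density and phase maps of the untwisted condensate. In measurements or simulations, $\av{\ln f_s}$ and $\ln\av{f_s}$ should be recorded separately, since the second is sensitive to rare samples.

In conclusion, we have derived the scaling function for the stiffness of a weakly disordered driven condensate in two dimensions, and shown that it does not depend on $\alpha$ or on the short-distance form of the Gaussian disorder. The conjectured decay $e^{-c_2g^2}$ is replaced by $\exp[-g\sqrt{(2/\rho)\ln g}]$ for a typical sample and by $\exp[-g\sqrt{(1/\rho)\ln g}]$ for the average, to leading order in the exponents. These results concern the vortex-free steady state, whose dynamical stability we have not examined. They hold for $L\le\Ls^{1+\gamma}$, with a small exponent $\gamma$ that we have not optimized, and for the average with $\kappa\to0$ taken first. We make no claim about the limit $L\to\infty$ at fixed $\kappa$, where an unbounded potential eventually depletes the condensate locally.

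\end{document}
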